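# A short proof of Gibbons' conjecture for the $p$-Laplacian, for all $1<p\le 2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esposito, Farina, Montoro and Sciunzi proved Gibbons' conjecture for $-\Delta_p u=f(u)$ in $\mathbb R^N$ when $\frac{2N+2}{N+2}<p<2$, and Le extended the range to $\frac32<p<2$. These proofs rest on a strong comparison principle across the critical set of the solution. We give a short proof that needs no such principle. We compare the solution with a whole paraboloid of its translates at once, and Hopf's lemma then shows that no contact point is critical. The proof works for all $1<p\le2$ and does not require $f$ to have finitely many zeros.

## 1. Introduction

Let $N\ge2$ and write $x=(x',x_N)\in\mathbb R^{N-1}\times\mathbb R$. We call $u\in C^1(\mathbb R^N)$ a *front* if it is a weak solution of

$$-\Delta_p u=-\operatorname{div}\big(|\nabla u|^{p-2}\nabla u\big)=f(u),\qquad |u|\le 1\qquad\text{in }\mathbb R^N, \tag{1}$$

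and

$$\lim_{x_N\to\pm\infty}u(x',x_N)=\pm1\qquad\text{uniformly in }x'. \tag{2}$$

**Theorem 1.** *Let $1<p\le2$. Let $f:[-1,1]\to\mathbb R$ be Lipschitz with $f(\pm1)=0$. Suppose that, for some $\delta\in(0,1)$, $f$ is strictly decreasing on $[-1,-1+\delta]$ and on $[1-\delta,1]$. Then every front $u$ depends only on $x_N$, and $\partial_{x_N}u>0$ in $\mathbb R^N$.*

### Previous results

For $p=2$ and $f(u)=u-u^3$ this is Gibbons' conjecture. It was proved independently by Barlow, Bass and Gui [1], by Berestycki, Hamel and Monneau [2], and by Farina [10].

For $p\neq2$ the obstacle is that the strong comparison principle may fail at critical points. For related singular and degenerate operators, Birindelli and Demengel [4] carried out the sliding argument of [2] under the additional assumption that $|\nabla u|$ is bounded away from zero in every horizontal slab.

Without such an assumption, the theorem was proved by Esposito, Farina, Montoro and Sciunzi [9, Theorem 1.1] when

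$$\tfrac{2N+2}{N+2}<p<2,\quad f\in C^1([-1,1]),\quad f(\pm1)=0,\quad f'(\pm1)<0,\quad \{f=0\}\text{ is finite}. \tag{3}$$

Their proof uses moving planes, a comparison principle in narrow domains, an analysis of local symmetry regions, and a continuation argument in the direction of monotonicity based on the linearized equation. It relies on the strong comparison and maximum principles of Damascelli and Sciunzi [7]. These come from integrability estimates for $1/|\nabla u|$ and a weighted Moser iteration.

Le [12] gave a proof by sliding, which avoids the linearized equation and allows a gradient term and less regular $f$. It still needs strong comparison across the critical set. Recently Le [13] extended the principles of [7], and with them Gibbons' conjecture, to $\frac32<p<2$. This is the best range known to us. He also showed that $\frac32$ is the limit of that weighted approach, and he lists the strong comparison principle for $1<p\le\frac32$ as open.

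### What is new

The assumptions (3) imply those of Theorem 1, so Theorem 1 contains [9, Theorem 1.1] in full.

The main contribution is the proof, which consists of two short lemmas and one extremal choice. It uses only interior $C^{1,\alpha}$ estimates, Hopf's lemma, and the strong maximum principle for linear uniformly elliptic equations. It needs none of the theory of [7, 13], no narrow-domain principle, and no analysis of the critical set or of the components of $\{f(u)\neq0\}$.

The proof also covers $1<p\le\frac32$ and allows $f$ to have infinitely many zeros. To our knowledge, both extensions are new for $p<2$.

The idea is as follows. Suppose that $v(\cdot+k)\ge v$ for all $k$ in a smooth open set $P$, and that $v(x+h)=v(x)=s$ for some $h\in\partial P$. Then $\{v\ge s\}$ contains a ball with $x+h$ on its boundary, and $\{v\le s\}$ contains a ball with $x$ on its boundary. Whatever the sign of $f(s)$, it is the right sign for Hopf's lemma at one of these two points. The gradients at the two points are equal, so both are nonzero.

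The surrounding scheme is the sliding method of Berestycki and Nirenberg [3], with compactness of translates as in [2, 10]. Producing tangent balls by comparison with a whole ball of translates is a device from Caffarelli's work on free boundaries [5]. Hopf's lemma is also applied to level sets in [9], at levels where $f$ vanishes.

## 2. Notation and three classical facts

We write $u_h(x)=u(x+h)$ and let $L$ be a Lipschitz constant of $f$. A *paraboloid* is a translate of the open set $\{x_N>|x'|^2\}$.

The map $A(\xi)=|\xi|^{p-2}\xi$ is the gradient of a convex function, so $(A(\xi)-A(\zeta))\cdot(\xi-\zeta)\ge0$. It is smooth for $\xi\ne0$. There $DA(\xi)$ is symmetric, with eigenvalues $|\xi|^{p-2}$ and $(p-1)|\xi|^{p-2}$.

We use the following facts. The first two hold for every $p>1$.

**(R) Regularity** (DiBenedetto [8], Tolksdorf [14]). If $u$ satisfies (1) with $f$ bounded, there are $\alpha\in(0,1)$ and $C$ such that $\|u\|_{C^{1,\alpha}(B)}\le C$ for every unit ball $B$. In particular $\nabla u$ is bounded, and every sequence of translates of $u$ has a subsequence converging in $C^1_{\rm loc}(\mathbb R^N)$.

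**(H) Hopf's lemma** (Vázquez [15, Theorem 5]). Let $\Omega$ be open and connected, and let $w\in C^1(\overline\Omega)$ with $\Delta_pw\in L^\infty(\Omega)$. Suppose that $w\ge0$, $w\not\equiv0$ and $\Delta_pw\le Cw^{p-1}$ in $\Omega$, for some constant $C\geq 0$. Then $w>0$ in $\Omega$. If $w(x_0)=0$ at a point $x_0\in\partial\Omega$ where $\Omega$ has an interior tangent ball, then $\nabla w(x_0)\ne0$.

**(M) Linear strong maximum principle** ([11, Theorem 8.19]). Let $a(x)$ be a bounded, uniformly elliptic matrix on a ball $B$. Let $z\in C^1(\overline B)$ satisfy $z\ge0$ and $-\operatorname{div}(a\nabla z)+Lz\ge0$ weakly in $B$. If $z$ vanishes at a point of $B$, then $z\equiv0$ in $B$.

## 3. Proof of Theorem 1

### Contact points are not critical

**Lemma 2.** *Let $v$ be a front and let $P$ be a paraboloid such that $v_k\ge v$ in $\mathbb R^N$ for all $k\in\overline P$. Let $h\in\partial P$.*

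*(a) If $v_h(x)=v(x)$, then $\nabla v_h(x)=\nabla v(x)\ne0$.*

*(b) If $v_h=v$ at one point, then $v_h\equiv v$.*

*Proof.* (a) The two gradients are equal because $v_h-v$ has a minimum at $x$. Put $s=v(x)=v(x+h)$. For $k\in P$ we have $v(x+k)\ge v(x)$ and $v(x+h-k)\le v(x+h)$. Thus

$$v\ge s\ \text{ in }\ \Omega^+=x+P,\qquad\qquad v\le s\ \text{ in }\ \Omega^-=x+h-P.$$

Both sets are smooth and connected, with $x+h\in\partial\Omega^+$ and $x\in\partial\Omega^-$. Since $1<p\le2$,

$$t\le 2t^{p-1}\qquad\text{for }0\le t\le2. \tag{4}$$

Since $f(\pm1)=0$, at least one of the following two cases occurs.

*Case 1: $f(s)\ge0$ and $s<1$.* In $\Omega^+$ the function $w=v-s\ge0$ satisfies

$$\Delta_pw=-f(v)\le f(s)-f(v)\le Lw\le 2Lw^{p-1}.$$

It is not identically zero, because it tends to $1-s>0$ along upward vertical rays. By (H), $\nabla v(x+h)\ne0$.

*Case 2: $f(s)\le0$ and $s>-1$.* In $\Omega^-$ the function $w=s-v\ge0$ satisfies

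$$\Delta_pw=f(v)\le f(v)-f(s)\le Lw\le 2Lw^{p-1}.$$

It tends to $s+1>0$ along downward vertical rays. By (H), $\nabla v(x)\ne0$.

(b) This is now the usual comparison argument away from critical points (cf. [6]). Let $z=v_h-v\ge0$ and suppose that $z(x)=0$. By (a), on a small ball $B$ around $x$ both $\nabla v$ and $\nabla v_h$ stay within $|\xi|/2$ of the vector $\xi=\nabla v(x)\ne0$. Hence the matrix

$$a=\int_0^1DA\big((1-t)\nabla v+t\nabla v_h\big)\,dt$$

is bounded and uniformly elliptic in $B$, and

$$-\operatorname{div}(a\nabla z)=f(v_h)-f(v)\ge-Lz\qquad\text{in }B.$$

By (M), $z\equiv0$ in $B$. So the nonempty closed set $\{z=0\}$ is also open, and it equals $\mathbb R^N$. ∎

### A failure of ordering is visible in a fixed slab

Fix a front $u$ and consider the closed set

$$S=\{h\in\mathbb R^N:\ u_h\ge u\text{ in }\mathbb R^N\}.$$

By (2) there is $M>0$ such that $u\le-1+\delta$ on $\{x_N\le-M\}$ and $u\ge1-\delta$ on $\{x_N\ge M\}$.

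**Lemma 3.** *If $h\notin S$, there is a point $x$ with*

$$u(x)>u(x+h)\qquad\text{and}\qquad -M<x_N<M-h_N.$$

*In particular, $h_N<2M$.*

*Proof.* Suppose there is no such point. Then wherever $u>u_h$, one of the following holds:

- $x_N\le-M$, and so $-1\le u_h<u\le-1+\delta$;
- $x_N+h_N\ge M$, and so $1-\delta\le u_h<u\le1$.

Since $h\notin S$, we can fix $\varepsilon>0$ such that $w=(u-u_h-\varepsilon)^+\not\equiv0$. As $f$ is continuous and strictly decreasing on each of the two compact end intervals, there is $c>0$ with

$$f(u)-f(u_h)\le-c\qquad\text{on }\{w>0\}.$$

The field $G=A(\nabla u)-A(\nabla u_h)$ is bounded by (R). It satisfies $G\cdot\nabla w\ge0$ a.e. and

$$-\operatorname{div}G=f(u)-f(u_h). \tag{5}$$

Since $G$ and the right-hand side are bounded, (5) may by density be tested with any function in $W^{1,1}(\mathbb R^N)$. Testing with $we^{-\eta|x|}$, where $\eta>0$, gives

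$$0\le\int (G\cdot\nabla w)\,e^{-\eta|x|}\,dx\le\big(\eta\|G\|_\infty-c\big)\int w\,e^{-\eta|x|}\,dx.$$

The right-hand side is negative for small $\eta$, a contradiction. ∎

### Conclusion

We claim that $S$ contains every $b$ with $b_N>0$. Suppose instead that $b_N>0$ and $b\notin S$.

*Step 1: lower a paraboloid onto the complement of $S$.* Let $T$ be the closure of $\mathbb R^N\setminus S$, and put

$$\Phi(k)=k_N-|k'-b'|^2.$$

By Lemma 3, $T\subset\{k_N\le2M\}$. So the set $T\cap\{\Phi\ge\Phi(b)\}$, which contains $b$, is compact. Hence $\Phi$ attains its maximum over $T$ at some point $h$, and

$$h_N\ge\Phi(h)\ge\Phi(b)=b_N>0.$$

The paraboloid $P=\{\Phi>\Phi(h)\}$ has $h$ on its boundary and does not meet $T$. Since $S$ is closed, $\overline P\subset S$.

*Step 2: produce a contact point.* Since $h\in T$, there are $h^n\notin S$ with $h^n\to h$ and $h^n_N>0$. Lemma 3 gives points $x^n$ with

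$$u(x^n)>u(x^n+h^n),\qquad |x^n_N|<M. \tag{6}$$

By (R), a subsequence of $u(\cdot+x^n)$ converges in $C^1_{\rm loc}$ to a solution $v$ of (1). Since $|x^n_N|<M$, the limit also satisfies (2), so $v$ is a front.

From $\overline P\subset S$ we get $v_k\ge v$ for all $k\in\overline P$. From (6) we get $v(0)\ge v(h)$. Therefore $v_h(0)=v(0)$, and Lemma 2(b) gives $v_h\equiv v$. Then $v(jh)=v(0)$ for all $j\in\mathbb Z$, which contradicts (2) because $h_N>0$. The claim is proved.

*Step 3: symmetry and strict monotonicity.* Since $S$ is closed, it contains $\{k_N\ge0\}$. If $k_N=0$, both $k$ and $-k$ belong to $S$, so $u_k\equiv u$. Thus $u$ depends only on $x_N$, and it is nondecreasing in $x_N$.

Finally, apply Lemma 2(a) with $v=u$, $P=\{k_N>|k'|^2\}$ and $h=0$. Every $x$ is then a contact point, so $\nabla u$ vanishes nowhere. Hence $\partial_{x_N}u>0$ in $\mathbb R^N$. This completes the proof of Theorem 1. ∎

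## 4. Two complements

Neither of the following is needed for Theorem 1. The first weakens the assumption on $f$ to the usual one for $p=2$ (see [2]).

**Proposition 4.** *Theorem 1 remains true if "strictly decreasing" is replaced by "nonincreasing".*

*Proof.* Strictness was used only in Lemma 3. Argue by contradiction as there, with the same $w\not\equiv0$ and $G$. Now we know only that $f(u)-f(u_h)\le0$ on $\{w>0\}$.

By (2), $w$ vanishes outside a slab $\Sigma=\{|x_N|<R\}$. Since $p\le2$, the eigenvalues of $DA$ give

$$G\cdot\nabla w\ge(p-1)\|\nabla u\|_\infty^{p-2}\,|\nabla w|^2\qquad\text{a.e.}$$

Let $\psi=e^{-\eta|x'|}$, and let $C$ denote constants independent of $\eta>0$. Testing (5) with $w^N\psi$ gives

$$\int w^{N-1}|\nabla w|^2\psi\le C\eta\int w^N\psi.$$

Apply Poincaré's inequality in the variable $x_N$ to $w^{(N+1)/2}$, then this estimate, and then Hölder's inequality:

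$$I_\eta:=\int w^{N+1}\psi\le C\eta\int w^N\psi\le C\eta\,I_\eta^{\frac N{N+1}}\Big(\int_\Sigma\psi\Big)^{\frac1{N+1}}.$$

Since $\int_\Sigma\psi=C\eta^{1-N}$, we get $I_\eta\le C\eta^2$. But $I_\eta$ is positive and increases as $\eta\downarrow0$, a contradiction. ∎

**Remark 5 (the range of $p$ is sharp).** Let $p>2$ and $f(t)=t-t^3$. Let $g$ solve

$$g'=\Big(\frac{p}{4(p-1)}\Big)^{1/p}(1-g^2)^{2/p},\qquad g(0)=0.$$

Then $-\big((g')^{p-1}\big)'=f(g)$ while $|g|<1$. Since $2/p<1$, the function $g$ reaches $\pm1$ at finite points, with zero derivative. Extended by the constants $\pm1$, it gives a front $g(x_N)$ whose gradient vanishes outside a slab. So the conclusion $\partial_{x_N}u>0$ fails for every $p>2$. Examples of this kind are well known; see [4]. We make no claim about one-dimensional symmetry alone when $p>2$.
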